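\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newcommand{\pf}{\noindent{\sl Proof}\ }
\newcommand{\epf}{\ $\bullet$\medskip}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\im}{{\rm im}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\CR}{{\cal R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bT}{{\bf T}}

\begin{document}

\begin{center}
{\Large QUANTUM DIFFEOMORPHISMS PRESERVING\\[4pt] A BRAIDED COADDITION}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} Majid showed that, for generic $q$, the diffeomorphisms of the quantum plane which preserve its braided addition form the quantum matrices $M_q(2)$. We determine this bialgebra for every $q$ and every field, for all quantum planes and rectangular quantum matrices of Hecke type. For $\mathbb C_q^n$ with $q^2$ of finite order at least $3$, it is a split extension of $M_q(n)$ by a nilpotent ideal of dimension $\binom{3n}{n}-\binom{2n}{n}$. For an arbitrary $R$-matrix, all additive diffeomorphisms are linear exactly when the braided plane is a Nichols algebra. For biinvertible $R$, the Hopf envelope is the bosonisation of a commutative Hopf algebra in a symmetric category, whose generators we identify.
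\end{quote}

\section{Introduction}

In \cite{Ma:dif} Majid attaches to an algebra a universal comeasuring bialgebra, and reads it as the coordinate algebra of the diffeomorphisms of a noncommutative space. His principal computation \cite[Prop.~3.2]{Ma:dif} concerns the quantum plane $yx=qxy$ with its braided coaddition $\Delta_+$. For generic $q$, the diffeomorphisms that fix the origin and preserve $\Delta_+$ form $M_q(2)$. This is the $q$-analogue of the fact that additive polynomial maps are linear in characteristic zero. The proof divides by $q$-factorials, so it does not reach roots of unity, and it is specific to this one algebra.

Here we solve the problem for all $q$, in all dimensions and over all fields, and also treat general braidings. For a braided plane $A$ with any $R$-matrix, the bialgebra of additive diffeomorphisms splits as $M=L\oplus N$, where $L$ is its linear part and $N$ is an ideal. We show that $M$ is always dual quasitriangular, that $N=0$ precisely when $A$ is a Nichols algebra, and that $M$ is then the FRT bialgebra $A(R)$. Our main result, Theorems~\ref{main} and~\ref{hecke}, computes $N$ for all quantum planes and rectangular quantum matrices of Hecke type. For $\mathbb C_q^n$, with $q^2$ of finite order at least $3$, it gives
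\[ M=M_q(n)\oplus N,\qquad N^{n+1}=0,\qquad \dim N=\binom{3n}{n}-\binom{2n}{n}.\]
Thus the conclusion of \cite[Prop.~3.2]{Ma:dif} fails at these $q$, by an ideal of dimension $9$. It is restored on passing to invertible diffeomorphisms: the Hopf envelope of $M$ is $GL_q(n)$ whenever $n\ge2$ and $q^2\neq1$. For a general $R$-matrix we have a presentation of $M$ rather than a closed form for $N$. When $R$ is biinvertible we nevertheless describe the Hopf envelope, and find that its nonlinear part is always commutative and lies in a symmetric category.

Universal coacting bialgebras go back to Manin \cite{Man} and Tambara \cite{Tam}; see \cite{AGV,Far} for versions preserving other operations. The linear coaction of $A(R)$ on a Nichols algebra is well known and is used, for instance, in \cite{FG}. Our question is whether there are any others. The closest recent work we know is that of Chirvasitu \cite{Chi}, extending \cite{KSW}. It shows that a coaction preserving the product and coproduct of an ordinary Hopf algebra factors through a commutative bialgebra, using Schauenburg's formula \cite{Sch:bra} for the braiding. Our first step, Lemma~\ref{braid}, is that same argument with a nontrivial braiding. The work then lies in solving the resulting relations.

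Section~2 gives the presentation of $M$ and the criterion for linearity. Section~3 computes $N$, first under a centrality hypothesis, then for Hecke type, and then numerically for the standard $R$-matrices. Section~4 is devoted to the Hopf envelope.

\section{General constructions}

Let $k$ be any field and let $V\ne0$ have a finite basis $\{e_i\}$. Let $R$ be an invertible solution of the Yang--Baxter equation, with braiding $\Psi(e_i\tens e_j)=e_b\tens e_aR^a{}_i{}^b{}_j$. The tensor algebra $TV$ is a braided Hopf algebra with $V$ primitive. By a {\em braided plane} we mean a quotient $A=TV/I$, where $I=\bigoplus_{d\ge2}I_d$ is a graded ideal and coideal with $\Psi(I\tens TV)=TV\tens I$ and $\Psi(TV\tens I)=I\tens TV$. These are also called pre-Nichols algebras. We write $m,\Delta_+,\Psi$ for the product, coproduct and braiding of $A$, and
\[ P=V\oplus W\]
for its space of primitive elements, $W$ being the part of degree at least $2$. The braiding interchanges the homogeneous components of $P$. One calls $A$ the {\em Nichols algebra} if $W=0$. Equivalently, each $I_d$ is the kernel of the braided factorial $\sum_{w\in S_d}\Psi_w$ \cite{AS}.

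On a tensor power, $\Psi_i$ and $m_i$ act in the places $i,i+1$, and $m^{(d)}$ is the product of $d$ factors. The braided binomial theorem \cite{Ma:book} says that on $P^{\tens d}$
\begin{equation}\label{binom}
\Delta_+m^{(d)}=\sum_{a+b=d}(m^{(a)}\tens m^{(b)})\Sh_{a,b},\qquad \Sh_{d-1,1}=\sum_{i=1}^d\Psi_{d-1}\cdots\Psi_i,
\end{equation}
where each $\Sh_{a,b}$ is a fixed sum of words in the $\Psi_i$, and an empty product is $1$. The case $d=2$ shows that
\begin{equation}\label{anti}
z\in P\tens P,\quad mz=0\qquad\Longrightarrow\qquad\Psi z=-z.
\end{equation}

Following \cite{Ma:dif}, let $M=M(A,\Delta_+)$ be generated by the entries of a matrix $\bt$, indexed by a homogeneous basis of $A$, with the relations
\begin{equation}\label{defM}
\bt(1)=1,\qquad \bt\,m=m\,\bt_1\bt_2,\qquad \Delta_+\bt=\bt_1\bt_2\,\Delta_+.
\end{equation}
We regard $\bt$ as a map $A\to A$ with coefficients in $M$. The matrix $\bt_1\bt_2$ has entries $t^a{}_it^b{}_j$, and each entry of (\ref{defM}) is a finite relation.

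The map $\eps\bt:A\to M$ is idempotent under convolution, and it is invertible because $A$ is connected. Hence $\eps\bt=\eps$. So the origin is fixed automatically, and $M$ coincides with the restricted version $M_0(A,\Delta_+)$ of \cite{Ma:dif}. As $V$ generates $A$, it follows that $\bt$ never lowers degree. The matrix coproduct is therefore a finite sum, and makes $M$ a bialgebra coacting on every truncation $A/A_{>d}$.

We give the entries of the block $A_i\to A_j$ of $\bt$ {\em length} $i$ and {\em shift} $j-i$. Both are algebra gradings, and the shift is a bialgebra grading. Thus
\[ M=L\oplus N,\]
where the part $L$ of shift zero is a sub-bialgebra and the part $N$ of positive shift is a biideal.

\begin{lemma}\label{braid} {\rm cf.\ \cite{Sch:bra,Chi}} The relation $\Psi\bt_1\bt_2=\bt_1\bt_2\Psi$ holds in $M$.
\end{lemma}
\pf Call a degree-preserving linear map $\phi:A^{\tens i}\to A^{\tens j}$ covariant if $\phi\,\bt_1\cdots\bt_i=\bt_1\cdots\bt_j\,\phi$. Covariant maps are closed under composition, tensor product, and sums that are finite in each degree. They include $m$, $\Delta_+$, the unit $\eta$ and $\eps$. Hence they include the antipode $S=\sum_{r\ge0}(\eta\eps-\id)^{*r}$. Expanding $\Delta_+m$ and cancelling the antipodes gives Schauenburg's identity
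\[ \Psi=(m\tens m)(S\tens\Delta_+m\tens S)(\Delta_+\tens\Delta_+),\]
so $\Psi$ is covariant too.\epf

\begin{propos}\label{pres} The restriction $\bu=\bt|_V$ takes values in $P$. The algebra $M$ is generated by the entries of $\bu:V\to P$, with defining relations
\begin{equation}\label{rels}
\Psi\bu_1\bu_2=\bu_1\bu_2\Psi,\qquad m^{(d)}\bu_1\cdots\bu_d\,z=0,
\end{equation}
where $z\in I_d$ runs over homogeneous generators of the ideal $I$.
\end{propos}
\pf For $v\in V$, (\ref{defM}) gives $\Delta_+\bt v=\bt v\tens1+1\tens\bt v$. It also gives $\bt\,m^{(d)}=m^{(d)}\bu_1\cdots\bu_d$ on $V^{\tens d}$. So $\bu$ generates $M$ and, by Lemma~\ref{braid}, obeys (\ref{rels}).

Conversely, let $\bu$ obey (\ref{rels}) over some algebra. By the second relation, the same formula defines a multiplicative $\bt$. By the first, $\bu_1\cdots\bu_d$ intertwines every $\Sh_{a,b}$. Applying (\ref{binom}) to $P$ and to $V$, we obtain
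\[ \Delta_+\bt\,m^{(d)}=\sum_{a+b=d}(m^{(a)}\tens m^{(b)})\,\bu_1\cdots\bu_d\,\Sh_{a,b}=\bt_1\bt_2\,\Delta_+m^{(d)}.\]
Hence (\ref{defM}) holds.\epf

Write $\bu=\ba+\bs$, with $\ba:V\to V$ and $\bs:V\to W$. Recall that $A(R)$ is generated by $\ba$ with the relations $\Psi\ba_1\ba_2=\ba_1\ba_2\Psi$. By the proposition, $L$ is its quotient by the ideal generated by the coideal $C_I$ spanned by the entries of the blocks $I_d\to A_d$ of $\ba_1\cdots\ba_d$. Recall also that a dual quasitriangular structure is a convolution-invertible bicharacter $\CR$ with
\begin{equation}\label{qcom}
g_{(1)}h_{(1)}\CR(h_{(2)},g_{(2)})=\CR(h_{(1)},g_{(1)})h_{(2)}g_{(2)},
\end{equation}
and that $A(R)$ has one which induces $\Psi$ \cite{Ma:book}. For $h,g$ matrix coefficients of two comodules, (\ref{qcom}) says that the braiding defined by $\CR$ between them is a comodule map.

\begin{theorem}\label{nichols} For every braided plane, $M$ has a dual quasitriangular structure which factors through $L$ and induces $\Psi$. One has $N=0$ if and only if $A$ is the Nichols algebra, and in that case $M=A(R)$.
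\end{theorem}
\pf The compatibility of $I$ with $\Psi$ says that $\CR(C_I,A(R))=0=\CR(A(R),C_I)$, and likewise for $\CR^{-1}$. So $\CR$ descends to $L$. Its pull-back to $M$ is an invertible bicharacter which induces $\Psi$ on the truncations of $A$. By Lemma~\ref{braid}, (\ref{qcom}) holds on the entries of $\bt$. These span a generating subcoalgebra, so it holds on $M$.

The relations (\ref{rels}) have length at least $2$, so the entries of $\bs$ are linearly independent. They generate the ideal $N$, whence $N=0$ exactly when $W=0$. In that case $I_d$ is the kernel of a comodule map for $A(R)$, namely the braided factorial. So $C_I=0$ and $L=A(R)$.\epf

\section{Nonlinear diffeomorphisms at roots of unity}

\subsection{Planes with central primitive elements}

In this subsection we assume:
\begin{itemize}
\item[(H1)] $I$ is generated by $I_2$;
\item[(H2)] $m\Psi=m$ on $W\tens V$;
\item[(H3)] $1-\Psi$ is invertible on $A_2=(V\tens V)/I_2$.
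\end{itemize}
The last condition makes sense because $\Psi=-1$ on $I_2$, by (\ref{anti}).

Put $Z=(V\tens W)\oplus(W\tens V)\oplus(W\tens W)$. By functoriality of the braiding, (H2) extends to $W\tens A$. Applying (\ref{anti}) to the image of $1-\Psi$ gives $\Psi^2=1$ on $W\tens P$, and therefore
\begin{equation}\label{Z}
m\Psi=m,\qquad\Psi^2=1\qquad\hbox{on }Z.
\end{equation}
It follows that
\begin{equation}\label{kerm}
\ker m|_{P\tens P}=I_2\ \oplus\ (1-\Psi)(V\tens W)\ \oplus\ \ker m|_{W\tens W}.
\end{equation}
Indeed, let $mz=0$. The component of $z$ in $V\tens V$ lies in $I_2$ for degree reasons. Its mixed component lies in $(1-\Psi)(V\tens W)$ by (\ref{anti}), so it is killed by $m$. The remaining component is then killed by $m$ as well.

We shall express $N$ in terms of the spaces
\[ \Lambda^d=V^{\tens d}\Big/\sum_i\im(1+\Psi_i),\qquad E^r=\bigcap_i\ker(1+\Psi_i)\subseteq V^{\tens r},\]
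\[ E_0^r=\bigcap_i\ker m_i\subseteq E^r,\qquad F^j=\bigcap_i\ker m_i\subseteq W^{\tens j}.\]
Let $J^d$ be the image of $I_d$ in $\Lambda^d$. For $r\ge0$ and $j\ge1$, let $N_{r,j}$ be spanned by the words with $r$ letters from $\ba$ and $j$ letters from $\bs$. Duals are graded duals.

\begin{theorem}\label{main} Assume {\rm(H1)--(H3)}. Then $N=\bigoplus N_{r,j}$. For $d=r+j$, evaluation on the matrix $\ba_1\cdots\ba_r\bs_{r+1}\cdots\bs_d$ is an isomorphism
\[ N_{r,j}^*\cong\{h:\Lambda^d\to E^r\tens F^j\ \mid\ h(J^d)\subseteq E_0^r\tens F^j\}.\]
If $I_2$ is the kernel or the image of $1+\Psi$ on $V\tens V$, then the condition on $h$ is void and
\begin{equation}\label{closed}
M\ \cong\ A(R)\ \oplus\bigoplus_{r\ge0,\ j\ge1}(E^r)^*\tens(F^j)^*\tens\Lambda^{r+j}.
\end{equation}
In all cases, products in $N$ are determined by the reordering rule $\bs_1\ba_2=-\Psi\ba_1\bs_2$.
\end{theorem}
\pf Write $I^{[i]}=V^{\tens(i-1)}\tens I_2\tens V^{\tens(d-i-1)}$. By Proposition~\ref{pres} and (H1), evaluation on $\bu_1\cdots\bu_d$ identifies the dual of the length $d$ part of $M$ with the space of linear maps $f:V^{\tens d}\to P^{\tens d}$ such that
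\begin{equation}\label{f}
\Psi_if=f\Psi_i,\qquad m_if(I^{[i]})=0\qquad(1\le i<d).
\end{equation}
Decompose $f=\sum f_\omega$ according to the words $\omega$ in $V,W$ that label the summands of $P^{\tens d}$. By (\ref{kerm}), the conditions (\ref{f}) do not mix words with different numbers of $W$'s. This gives the direct sum. From now on we keep only the words with $j\ge1$ letters $W$.

Fix $i$, and let $g$ be the component of $f$ having $Z$ in the places $i,i+1$. Then $m_ig$ kills $I^{[i]}$, and by (\ref{Z}) it kills the image of $1-\Psi_i$. These two subspaces span $V^{\tens d}$, by (H3). So $m_ig=0$, and (\ref{anti}) gives $g\Psi_i=\Psi_ig=-g$. Hence $f_\omega\Psi_i=-f_\omega$ unless $\omega$ reads $VV$ in the places $i,i+1$.

This identity propagates along the word. Suppose that it holds at $i$, and that $\omega$ reads $VV$ in the places $l,l+1$, where $l=i\pm1$. Then $f_\omega\Psi_l=\Psi_lf_\omega$, and the braid relation gives
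\[ \Psi_lf_\omega=f_\omega\Psi_i\Psi_l\Psi_i=f_\omega\Psi_l\Psi_i\Psi_l=-\Psi_l^2f_\omega.\]
As $\Psi_l$ is invertible, $f_\omega\Psi_l=\Psi_lf_\omega=-f_\omega$. Since $\omega$ contains a $W$, the identity holds in every place. Thus (\ref{f}) implies, for all $i$,
\begin{itemize}
\item[(a)] $f\Psi_i=-f=\Psi_if$;
\item[(b)] $m_if_\omega=0$ if $\omega$ reads $WW$ in the places $i,i+1$;
\item[(c)] $m_if_\omega(I^{[i]})=0$ if $\omega$ reads $VV$ there.
\end{itemize}
Conversely, (a)--(c) imply (\ref{f}), because (a) puts the mixed components in $(1-\Psi)(V\tens W)$.

It remains to solve (a)--(c). The first half of (a) says that $f$ factors through $\Lambda^d$. Since $\Psi_i\Psi_{i+1}I^{[i]}=I^{[i+1]}$, all the $I^{[i]}$ have the same image there, namely $J^d$. Let $\omega_0=V^rW^j$ and $h=f_{\omega_0}$. Each $\omega$ comes from $\omega_0$ by a unique shuffle. Let $|\omega|$ be its length and $\Psi_\omega$ the positive braid lifting it.

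If the letters $i,i+1$ of $\omega$ differ, and $\omega'$ has them exchanged, then $\Psi_i\Psi_\omega=\Psi_{\omega'}$ by (\ref{Z}), and $|\omega'|=|\omega|\pm1$. If they agree, then they come from adjacent places $l,l+1$ of $\omega_0$ and have crossed the same strands. In this case $\Psi_i\Psi_\omega=\Psi_\omega\Psi_l$, and $m_i\Psi_\omega$ is $m_l$ followed by an invertible braid. So the second half of (a) is equivalent to
\[ f_\omega=(-1)^{|\omega|}\Psi_\omega h\quad\hbox{for all }\omega,\qquad\Psi_lh=-h\quad\hbox{for }l\ne r.\]
Given this, (b) says that $m_lh=0$ for $l>r$, and (c) says that $m_lh(J^d)=0$ for $l<r$. In view of (\ref{anti}), this is the stated description of $N_{r,j}^*$. The reordering rule is the case $r=j=1$ of the formula for $f_\omega$.

Finally, $E_0^r=E^r$ if $I_2=\ker(1+\Psi)$, and $J^d=0$ if $I_2=\im(1+\Psi)$. In either case $I_2$ is an $A(R)$-subcomodule, so $L=A(R)$.\epf

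\begin{corol}\label{inv} Assume {\rm(H1)--(H3)}, and that $\Psi\neq-\id$ on $V\tens V$. Then any algebra map from $M$ which makes the matrix $\ba$ invertible kills $N$. In particular, $M$ and $L$ have the same Hopf envelope.
\end{corol}
\pf By the theorem, $\ba_1\ba_2\bs_3(1+\Psi_1)=0$. Cancelling $\ba_1\ba_2$ leaves $(1+\Psi)\tens\bs=0$, so $\bs=0$.\epf

\subsection{Quantum planes and matrices of Hecke type}

Fix $q\in k^\times$, and put $\lambda=q-q^{-1}$ and $[d]=1+q^2+\cdots+q^{2d-2}$. Let $\sigma,\sigma'$ be braidings on finite-dimensional spaces $U,U'$, each obeying the Hecke relation $\sigma^2=1+\lambda\sigma$. No rigidity is assumed. Take $V=U\tens U'$, so that the $\sigma_i$ commute with the $\sigma'_l$ on $V^{\tens d}=U^{\tens d}\tens U'^{\tens d}$. Put
\[ \Psi=\sigma\sigma',\qquad I_2=\im(\sigma-\sigma'),\qquad A=TV/(I_2).\]
The Hecke relations give $(1+\Psi)(\sigma-\sigma')=0$, and the braid relations make $I_2$ compatible with $\Psi$. So $A$ is a braided plane, which we call {\em of Hecke type}. These are the rectangular quantum matrices with the coaddition of \cite{Ma:add,MM}. The case $U'=k$, $\sigma'=q$ is the quantum plane of $\sigma$.

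\begin{propos}\label{central} Every braided plane of Hecke type satisfies {\rm(H2)}. If $[d]\neq0$ for all $d\ge1$, then $W=0$.
\end{propos}
\pf Let $\mu=m^{(d+1)}$ on $V^{\tens(d+1)}$. From $\mu\sigma'_i=\mu\sigma_i$ we get
\[ \mu\,\sigma'_{i_1}\cdots\sigma'_{i_r}=\mu\,\sigma_{i_r}\cdots\sigma_{i_1}.\]
We use this twice, with the usual expansion of the Jucys--Murphy element in between:
\begin{align*}
\mu\,\Psi_1\cdots\Psi_d&=\mu\,\sigma_d\cdots\sigma_1\sigma_1\cdots\sigma_d
=\mu+\lambda\sum_{i=1}^d\mu\,(\sigma_i\cdots\sigma_{d-1})\,\sigma_d\,(\sigma_{d-1}\cdots\sigma_i)\\
&=\mu+\lambda\,\mu\,\sigma_d\sum_{i=1}^d\Psi_{d-1}\cdots\Psi_i
=\mu+\lambda\,\mu\,\sigma_d\,(\Sh_{d-1,1}\tens\id).
\end{align*}
Let $w\in V^{\tens d}$, with $d\ge2$, represent a primitive element. Then $\Sh_{d-1,1}w\in I_{d-1}\tens V$ by (\ref{binom}). The space $I_{d-1}\tens V\tens V$ is preserved by $\sigma_d$ and killed by $\mu$. So the last term vanishes on $w\tens V$, which is (H2).

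If no $[d]$ vanishes, then the Hecke algebras ${\cal H}_d$ are semisimple \cite{Mat}. We have $A_d=Y\tens_{{\cal H}_d}X$, where $X=U^{\tens d}$ is a left module and $Y=U'^{\tens d}$ a right module. The braided factorial induces the map
\[ Y\tens_{{\cal H}_d}X\to Y\tens X,\qquad y\tens x\mapsto\sum_wyT_{w^{-1}}\tens T_wx.\]
This map is defined and natural for all modules $X$, since the standard basis $T_w$ is dual to $T_{w^{-1}}$ under the trace form. It is injective for $X={\cal H}_d$, as one sees from the coefficient of $T_1$ in the image of $y\tens1$. Hence it is injective for all projective $X$. So $A$ is the Nichols algebra.\epf

\begin{theorem}\label{hecke} Let $A$ be of Hecke type, over any field.
\begin{itemize}
\item[\rm(i)] If $[d]\ne0$ for all $d\ge1$, then $M=A(R)$.
\item[\rm(ii)] If $q^2\neq1$, then Theorem~\ref{main} and Corollary~\ref{inv} apply to $A$. Formula {\rm(\ref{closed})} holds if $q^2\neq-1$, and for quantum planes it holds at $q^2=-1$ as well.
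\item[\rm(iii)] If $q^2=1$, then $M$ is defined by the relations $\Psi\bu_1\bu_2=\bu_1\bu_2\Psi$ alone.
\end{itemize}
\end{theorem}
\pf Part (i) follows from Proposition~\ref{central} and Theorem~\ref{nichols}.

For (ii), note that $\Psi$ acts on $A_2$ as $\sigma^2$, with eigenvalues among $q^{\pm2}$. This gives (H3). If also $q^2\neq-1$, then $1+\Psi$ is invertible on $A_2$, so $I_2=\ker(1+\Psi)$. For a quantum plane with $q^2=-1$ we have $1+\Psi=q(\sigma-q)$, so $I_2=\im(1+\Psi)$.

In (iii), $\sigma-\sigma'=(1-\Psi)\sigma$, so $I_2=\im(1-\Psi)$ and $m\Psi=m$ on $A\tens A$. The first relation in (\ref{rels}) then gives $m\bu_1\bu_2(1-\Psi)=m(1-\Psi)\bu_1\bu_2=0$, which is the second.\epf

\subsection{The standard $R$-matrices}

Now let $U=k^n$ and $U'=k^{n'}$, both with the braiding
\[ e_i\tens e_i\mapsto q\,e_i\tens e_i,\qquad e_i\tens e_j\mapsto e_j\tens e_i,\qquad e_j\tens e_i\mapsto e_i\tens e_j+\lambda\,e_j\tens e_i\qquad(i<j).\]
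Then $A$ is the usual algebra of $n\times n'$ quantum matrices on the $\nu=nn'$ generators $x_{ia}=e_i\tens e_a$, and it has a basis of ordered monomials \cite{PW}. For $n'=1$ it is the quantum plane $k_q^n$, and $A(R)=M_q(n)$. Let $\ell$ be the least positive integer with $[\ell]=0$, when there is one. If $q^2\ne1$, it is the order of $q^2$.

\begin{lemma}\label{prim} Suppose that $\ell$ exists. Then $W$ has basis $\{x_{ia}^\ell\}$ in characteristic $0$, and basis $\{x_{ia}^{\ell p^e}\mid e\ge0\}$ in characteristic $p$. The space $F^j$ has a basis indexed by the $j$-element subsets of this basis.
\end{lemma}
\pf Let $C,D\subseteq A$ be graded subalgebras and subcoalgebras such that $\Psi(C\tens D)=D\tens C$ and $m$ is injective on $C\tens D$. Identifying $CD$ with $C\tens D$, we have
\[ (\id\tens\eps\tens\eps\tens\id)\Delta_+(cd)=c\tens d.\]
So a primitive element of $CD$ is a sum of primitive elements of $C$ and of $D$. Apply this with $C$ generated by the first column and $D$ by the other columns, and repeat. Then do the same with the successive generators of each column. We find that $P$ is the sum of the primitive spaces of the algebras $k[x_{ia}]$. In these, $\Delta_+x^d=\sum_i\binom di_{q^2}x^i\tens x^{d-i}$. By the $q$-Lucas theorem, for $d\geq2$ all the inner coefficients vanish exactly when $d=\ell$ or, in characteristic $p$, $d=\ell p^e$.

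Two generators commute up to a nonzero scalar unless they are $x_{ia},x_{jb}$ with $i<j$ and $a<b$. In that case $\Psi(x_{ia}\tens x_{jb})=x_{jb}\tens x_{ia}$, so those of their powers which lie in $W$ commute, by (\ref{Z}). Hence, for an ordering of the basis of $W$, we have $w'w=c_{ww'}ww'$ with $c_{ww'}\neq0$. The products $ww'$ with $w\le w'$ are multiples of distinct ordered monomials. So $F^2$ is spanned by the $w'\tens w-c_{ww'}w\tens w'$ with $w<w'$. Thus $F^j$ is dual to the degree $j$ part of a skew exterior algebra.\epf

\begin{theorem}\label{standard} For the standard $n\times n'$ quantum matrices, $N=0$ if and only if $[d]\neq0$ for all $d\geq1$. Otherwise:
\begin{itemize}
\item[\rm(i)] If $q^2\neq\pm1$, then $M=A(R)\oplus N$, with $N^\nu\neq0$ and $N^{\nu+1}=0$. In characteristic $0$,
\[ \dim N_{r,j}=\binom\nu r\binom\nu j\binom\nu{r+j},\qquad\dim N=\binom{3\nu}\nu-\binom{2\nu}\nu.\]
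\item[\rm(ii)] If $q^2=-1\neq1$ and $n'=1$, then $M=M_q(n)\oplus N$. In characteristic $0$,
\[ \dim N_{r,j}=\binom{n+r-1}r\binom nj\binom{n+r+j-1}{r+j}.\]
\item[\rm(iii)] If $q^2=1$, so that the characteristic is positive, then $M$ is a skew polynomial algebra in the entries of $\bu$. It is commutative when $q=1$.
\end{itemize}
In characteristic $p$, the middle factor of $\dim N_{r,j}$ in {\rm(i)} and {\rm(ii)} is replaced by the countably infinite dimension of $F^j$.
\end{theorem}
\pf The first statement follows from Theorem~\ref{nichols}, Proposition~\ref{central} and Lemma~\ref{prim}. For (i) and (ii) we use (\ref{closed}). The matrix of $\Psi$ is symmetric, so $\dim\Lambda^d=\dim E^d$.

In (i), $E^d=E_0^d$ is dual to the degree $d$ part of the quadratic dual of $A$. The ordered monomials form a PBW basis, so $A$ is Koszul \cite{PP} with Hilbert series $(1-t)^{-\nu}$. Hence $\dim E^d=\binom\nu d$. So $N$ vanishes in lengths above $\nu$, while $0\neq N_{0,\nu}\subseteq N^\nu$. In characteristic $0$, Vandermonde's identity gives
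\[ \dim N=\sum_d\binom\nu d\left(\binom{2\nu}d-\binom\nu d\right)=\binom{3\nu}\nu-\binom{2\nu}\nu.\]

In (ii), $I_2=\im(1+\Psi)$, so $\Lambda^d=A_d$. In (iii), $\Psi$ is a flip with signs on our basis of $P$, and it fixes the tensor square of each basis element. Now apply Theorem~\ref{hecke}(iii).\epf

By Corollary~\ref{inv}, the Hopf envelope of $M(k_q^n,\Delta_+)$ is that of $M_q(n)$, namely $GL_q(n)$, for all $q^2\ne1$ except when $n=1$ and $q^2=-1$. This exception is real. In characteristic $0$, the coaction is then $x\mapsto x\tens a+x^2\tens s$, with the relations $as=-sa$ and $s^2=0$, and $s$ survives when $a$ is inverted.

\subsection{The plane $yx=qxy$}

We write out the example of \cite{Ma:dif}. Over $\mathbb C$, we now know that $M=M_q(2)$ exactly when $q=\pm1$ or $q$ is not a root of unity. Suppose instead that $q$ has odd order $\ell\geq3$. The coaction is
\[ x\mapsto x\tens a+y\tens c+x^\ell\tens\alpha+y^\ell\tens\gamma,\qquad
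y\mapsto x\tens b+y\tens d+x^\ell\tens\beta+y^\ell\tens\delta,\]
and $\Psi$ is the ordinary flip on $Z$. By Theorem~\ref{main} in length $2$, the relations of $M$ are those of $M_q(2)$ together with
\[ uu'=vv'=0,\qquad uv'=-q\,vu'=-u'v.\]
Here $(u,v)$ and $(u',v')$ run over the rows $(a,b)$, $(c,d)$, $(\alpha,\beta)$, $(\gamma,\delta)$, with at least one of the two rows Greek. A basis of $N$ is
\[ \alpha,\quad\beta,\quad\gamma,\quad\delta,\quad a\beta,\quad a\delta,\quad c\beta,\quad c\delta,\quad\alpha\delta.\]
Since $N$ vanishes in length $\ell$, the $q$-binomial theorem gives $x^\ell\mapsto x^\ell\tens a^\ell+y^\ell\tens c^\ell$, and similarly for $y^\ell$. So the coproduct is, in matrix form,
\[ \Delta\ba=\ba\tens\ba,\qquad\Delta\bs=\bs\tens\ba+\begin{pmatrix}a^\ell&b^\ell\\ c^\ell&d^\ell\end{pmatrix}\tens\bs.\]

\section{Invertible diffeomorphisms for general $R$-matrices}

We return to an arbitrary braided plane and drop (H1)--(H3). We assume only that $R$ is biinvertible, meaning that its partial transpose $R^{t_2}$ is also invertible. Let $H$ and $G$ be the Hopf envelopes of $M$ and $L$. They describe the invertible additive diffeomorphisms, as formal power series, and the linear ones among them.

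We need the following result of Schauenburg \cite[Thm.~3.2.9]{Sch:cqt}; see also \cite[Sec.~3]{Ufe}. For biinvertible $R$ there is a dual quasitriangular Hopf algebra $H(R)$ which coacts on $V$ by a matrix $\ba$, induces $\Psi$, and is generated as an algebra by the entries of $\ba$ and $S\ba$.

\begin{lemma}\label{env} $H$ is the algebra pushout of $G$ and $M$ over $L$. It is graded by shift, with $H_0=G$. It has a dual quasitriangular structure which induces $\Psi$ and factors through the projection $\pi:H\to G$ in each argument.
\end{lemma}
\pf The pushout is a nonnegatively graded bialgebra, and it retracts onto $G$, which is its part of shift zero. Its identity map is convolution-invertible in shift zero, and hence everywhere. So it is a Hopf algebra, and it has the universal property of $H$.

On $H(R)$, the map $h\mapsto\CR(h,\ba_1\cdots\ba_d)$ is a homomorphism to ${\rm End}(V^{\tens d})$, and $h\mapsto\CR(\ba_1\cdots\ba_d,h)$ is an antihomomorphism. Both send the entries of $\ba$ into the subalgebra of operators preserving $I_d$. An invertible matrix with entries in a finite-dimensional subalgebra has its inverse over that subalgebra. So the same is true of $S\ba$, and therefore of all of $H(R)$. This says that $C_I$ lies in the left and right radicals of $\CR$, which are Hopf ideals. Hence $\CR$ descends to the quotient $G'$ of $H(R)$ by the Hopf ideal generated by $C_I$. The bialgebra map $L\to G'$ extends to $G$. Pulling back along $H\to G\to G'$ gives an invertible bicharacter on $H$.

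This defines invertible maps $\Psi_{X,Y}$ for all $H$-comodules, natural and obeying the hexagon identities. They are comodule maps for the truncations of $A$, by Lemma~\ref{braid}. The property passes to tensor products. It also passes to duals, since $\Psi_{X^*,Y}$ and $\Psi_{X,Y^*}$ are built from $\Psi_{X,Y}$ by evaluation, coevaluation and inversion. The coefficients of the comodules so obtained span $H$, so (\ref{qcom}) holds.\epf

A $G$-comodule $Y$ is {\em transparent} if $\Psi_{Y,X}\Psi_{X,Y}=\id$ for every $G$-comodule $X$. The transparent comodules form a symmetric category. For a $G$-comodule algebra $C$, let $G\ltimes C$ be $G\tens C$ with the cross relations
\begin{equation}\label{cross}
cg=g_{(1)}c_{(0)}\CR(c_{(1)},g_{(2)}).
\end{equation}
When $C$ is a Hopf algebra in $G$-comodules, this is the algebra of its bosonisation \cite{Ma:book}. Put
\[ K=\{h\in H\mid\pi(h_{(1)})\tens h_{(2)}=1\tens h\},\qquad Q=K_+/K_+^2=\bigoplus_{s\ge1}Q_s,\]
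where $K_+$ is the part of $K$ of positive shift, and $G$ coacts by $(\id\tens\pi)\Delta$.

\begin{theorem}\label{boson} $K$ is a connected graded commutative Hopf algebra in the symmetric category of transparent $G$-comodules, and $H$ is its bosonisation $G\ltimes K$. In characteristic $0$, $K\cong{\rm Sym}(Q)$ as algebras in this category.
\end{theorem}
\pf By Radford's theorem \cite{Rad}, multiplication $G\tens K\to H$ is bijective, and $H$ is the biproduct of $G$ with a Hopf algebra $K$ in Yetter--Drinfeld modules. It is graded, with $K_0=k$.

Regard $H$ as a $G$-comodule. The left side of (\ref{qcom}) is then $m\Psi(h\tens g)$, where $m$ now denotes the product of $H$. The right side is $hg$ as soon as $h$ or $g$ lies in $K$, because $\CR$ factors through $\pi$. Thus $m\Psi=m$ on each of $K\tens G$, $G\tens K$ and $K\tens K$.

The first of these identities is (\ref{cross}). It shows that the Yetter--Drinfeld action is the one induced by $\CR$, so the biproduct is a bosonisation. The first two together give $m\Psi^2=m$ on $G\tens K$, whence $\Psi^2=\id$ there. Every comodule embeds in a sum of copies of $G$, so $K$ is transparent. The third identity is commutativity.

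The last claim is Leray's theorem, and the proof by the Eulerian idempotent (cf.\ \cite{Pat}) works in our category. Let $\theta=\log\id$ in the convolution algebra of $K$. The powers $\id^{*n}=\exp(n\theta)$ are algebra maps, by commutativity. Taking the coefficient of $n$ shows that $\theta(K_+^2)=0$. Also $\theta\equiv\id$ on $K_+$ modulo $K_+^2$. So $\theta$ gives a graded comodule section $Q\to K_+$, and hence a surjection ${\rm Sym}(Q)\to K$. The iterated coproduct followed by projection to $Q^{\tens d}$ kills $K_+^{d+1}$. On ${\rm Sym}^dQ$ it is the symmetriser, which is injective. So the surjection is an isomorphism.\epf

It remains to describe $Q$ in terms of $A$. For a transparent comodule $Y$ and a comodule map $D:A\to A\tens Y$, put
\[ D^{(2)}=\id\tens D+(\id\tens\Psi_{Y,A})(D\tens\id).\]
For $s\geq1$, let ${\rm Der}_s(Y)$ consist of those $D$ which raise the degree in $A$ by $s$, send $V$ into $W\tens Y$, and obey the Leibniz rule $Dm=(m\tens\id)D^{(2)}$.

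\begin{propos}\label{der} For transparent $Y$ there is a natural isomorphism ${\rm Hom}^G(Q_s,Y)\cong{\rm Der}_s(Y)$. In particular, over any field, $H=G$ if and only if all these spaces of derivations vanish.
\end{propos}
\pf Let $\bT=\pi(\bt)$ be the matrix of the $G$-coaction on $A$, with respect to a homogeneous basis $\{e_i\}$. Let $\bg$ be a matrix over a $G$-comodule algebra $C$. Degree by degree, $e_j\mapsto e_i\tens g^i{}_j$ is a comodule map exactly when the coaction on the entries is
\begin{equation}\label{adj}
g^i{}_j\mapsto g^b{}_c\tens S(T^i{}_b)T^c{}_j.
\end{equation}
In that case (\ref{cross}) gives, in $G\ltimes C$,
\begin{equation}\label{fact}
(\bT\bg)_1(\bT\bg)_2=\bT_1\bT_2\,(\bg\underline\tens\bg),\qquad
\bg\underline\tens\bg=(\id\tens\id\tens m_C)(\id\tens\Psi_{C,A}\tens\id)(\bg\tens\bg).
\end{equation}
So $\bT\bg$ is multiplicative if and only if $\bg\,m=m\,(\bg\underline\tens\bg)$.

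First take $\bg=\bT^{-1}\bt$ in $H$. Since $\Delta g^i{}_j=g^b{}_c\tens S(T^i{}_b)t^c{}_j$, its entries lie in $K$ and obey (\ref{adj}). Let $K'$ be the comodule subalgebra they generate. By (\ref{cross}), $GK'$ is a subalgebra, and it contains $G$ and the entries of $\bt$. So $GK'=H$ and $K'=K$. Modulo $K_+^2$, the part of $\bg$ of shift $s$ is therefore an element $D_s\in{\rm Der}_s(Q_s)$ whose entries span $Q_s$. Composing with $D_s$ gives an injection ${\rm Hom}^G(Q_s,Y)\to{\rm Der}_s(Y)$.

Conversely, let $D\in{\rm Der}_s(Y)$. Take $C=k\oplus Y$ with $Y^2=0$, and $\bg'=\id+D$. Then $\bg'\underline\tens\bg'=\id+D^{(2)}$, so $\bT\bg'$ is multiplicative. Naturality of the braiding gives
\begin{align*}
(\id\tens D)\Psi&=(\Psi\tens\id)(\id\tens\Psi_{Y,A})(D\tens\id),\\
(\id\tens\Psi_{Y,A})(D\tens\id)\Psi&=(\id\tens\Psi_{Y,A}\Psi_{A,Y})(\Psi\tens\id)(\id\tens D).
\end{align*}
As $Y$ is transparent, the sum of these is $D^{(2)}\Psi=(\Psi\tens\id)D^{(2)}$. By (\ref{fact}), the restriction of $\bT\bg'$ to $V$, which takes values in $P$, obeys (\ref{rels}). Proposition~\ref{pres} and Lemma~\ref{env} now give an algebra map $H\to G\ltimes C$ which is the identity on $G$ and sends $\bg$ to $\bg'$. It maps $K_+$ into $Y$ and kills $K_+^2$. The induced map $Q_s\to Y$ carries $D_s$ to $D$, and it is a comodule map by (\ref{adj}).

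Finally, $H=G$ means that $K=k$, which is equivalent to $Q=0$.\epf

\end{document}
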